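# Attention from Poisson clocks: a short proof of the index–retrieval tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zharkov, Singal, Padaki and Andoni proved that, with $T$ black-box inner-product search indices, attention over $n$ keys can be estimated to error $\varepsilon$ by retrieving $O(T+n^{1/(T+1)}\varepsilon^{-2+2/(T+1)})$ keys. Their proof rests on the variance theorem for priority sampling. We give a self-contained proof of about a page. The estimator is a plain average of independent samples, and the analysis is three applications of Markov's inequality. Their other two upper bounds follow in a few lines. A separate appendix reproves their lower bounds and shows that the tradeoff is tight for every fixed $T$.

## 1. Introduction

### The model

We use the model of [1]. Given keys $x_1,\dots,x_n\in\mathbb R^d$, values $v_1,\dots,v_n\in\mathbb R^D$ and a query $q\in\mathbb R^d$, put

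$$w_i=e^{\langle q,x_i\rangle},\qquad W=\sum_i w_i,\qquad \operatorname{Attn}(q)=\sum_i\frac{w_i}{W}\,v_i,\qquad M=\max_i\|v_i\|_2 .$$

An algorithm first sees the keys and values. It builds maximum inner product search (MIPS) *indices* on at most $T$ subsets of the keys. It can then access $q$ in two ways:

- A *top-$k$ call* to an index costs $k$. It returns the $k$ heaviest keys of that index (all of them, if there are fewer) with their weights. Ties are broken by key number.
- A *direct evaluation* of one weight $w_i$ costs $1$.

The *retrieval cost* is the total cost of these operations. The algorithm is *non-adaptive* if it issues them all at once. It is *$\varepsilon$-accurate* if, for every dataset and every fixed query, its output is within Euclidean distance $\varepsilon M$ of $\operatorname{Attn}(q)$ with probability at least $2/3$.

All costs below are worst-case. Write

$$\Phi=n^{1/(T+1)}\,\varepsilon^{-2+2/(T+1)} .$$

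The main theorem of [1] is the following tradeoff.

**Theorem 1** ([1, Theorem 1]). *For every $T\ge1$ and $\varepsilon\in(0,1)$ there is an $\varepsilon$-accurate algorithm with at most $T$ indices and retrieval cost $O(T+\Phi)$. The implied constant is absolute.*

This gives $O(\sqrt n/\varepsilon)$ for $T=1$ and $O(\log n+\varepsilon^{-2})$ for $T=\lceil\log_2 n\rceil$.

### Previous work

For estimating $W$, Mussmann, Levy and Ermon [2] achieved cost $O(\sqrt n/\varepsilon)$ with one index. Mussmann et al. [3] achieved $O(\varepsilon^{-2}\log n)$ with $O(\log n)$ indices. Besides Theorem 1, the paper [1] proves:

- a non-adaptive bound $O(T\Phi)$;
- a bound $O(\varepsilon^{-2})$ with one index, if keys and queries may be lifted to $\mathbb R^{d+1}$;
- a lower bound $\Omega(\min\{n,\sqrt n/\varepsilon\})$ for $T=1$;
- a lower bound $\Omega(\min\{n,\log n/\log\log n+\varepsilon^{-2}\})$ for every $T$.

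The only earlier proof of Theorem 1 that I know is the one in [1]. It has four parts.

1. It imports the theorem that priority-sampling weights are unbiased, pairwise uncorrelated, and of total variance at most $W^2/(K-1)$ for sample size $K$ [4, 5]. The simplified proof of this theorem in [6] uses leave-one-out and leave-two-out thresholds.
2. It bounds the errors of a numerator and a denominator, and then the error of their ratio.
3. It searches the indices until a stopping rule certifies that the top priorities have been found.
4. It charges this search to the keys near a random threshold. These are counted by another leave-one-out argument, and the search is truncated to get a worst-case bound.

### What is new

Section 2 proves Theorem 1 at full strength without these four steps and without importing any sampling theorem.

Give key $i$ a Poisson clock of rate $w_i$. The first $K$ rings are independent samples from the attention distribution, so we can simply average their values. This removes steps 1 and 2. The clocks that might ring before a *deterministic* time can be counted by linearity of expectation, so we can fetch a *fixed* number of keys. This removes steps 3 and 4.

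Geometric buckets, doubling of calls and the lift are taken from [1]. Random levels also appear in [3], and randomly perturbed MIPS in [2, 7]. Races of Poisson clocks are classical; see [8]. Cohen and Kaplan [9] recover samples with replacement from samples without replacement. Averaging independent softmax samples is a known attention estimator [10, 11]. The contribution here is the observation that these ideas together give the whole tradeoff from a first-moment count. Perturbed retrieval for attention is also studied in [12], whose proofs I have not examined.

## 2. Proof of Theorem 1

### Clocks

Let $E_{i,j}$, for $i\in[n]$ and $j\ge1$, be independent exponential variables of mean $1$. They do not depend on the query. Clock $i$ *rings* at the times

$$\frac{E_{i,1}}{w_i},\quad \frac{E_{i,1}+E_{i,2}}{w_i},\quad\dots$$

Let $I_1,\dots,I_K$ be the clocks that make the first $K$ rings overall, with repetitions. Let $\tau$ be the time of the $K$-th ring. These depend only on the $E_{i,j}$ with $j\le K$. We include a proof of the following textbook fact.

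**Fact.** *The $I_k$ are independent with $\Pr[I_k=i]=w_i/W$, and $\mathbb E\tau=K/W$.*

*Proof.* A clock of rate $w$ rings at $s$ prescribed times in $[0,t]$, and at no other time there, with density $w^se^{-wt}$. So the density for the first $K$ rings to come from $i_1,\dots,i_K$ at times $t_1<\dots<t_K$ is, with $t_0=0$,

$$w_{i_1}\cdots w_{i_K}\,e^{-Wt_K}=\prod_{k=1}^K\frac{w_{i_k}}{W}\cdot We^{-W(t_k-t_{k-1})}.$$

Thus the labels are independent with the stated law, and the gaps are exponential with mean $1/W$. ∎

Hence $Y=\frac1K\sum_{k=1}^K v_{I_k}$ is an average of independent vectors with mean $\operatorname{Attn}(q)$ and norm at most $M$. Therefore

$$\mathbb E\,\|Y-\operatorname{Attn}(q)\|_2^2\le M^2/K. \tag{1}$$

### The algorithm

Set $K=\lceil 9/\varepsilon^2\rceil$ and $\beta=(n/K)^{1/(T+1)}$, so that

$$n\beta^{-T}=\beta K\le10\,\Phi .$$

If $n\le K$, evaluate every weight, at cost $n\le\beta K$. Otherwise $\beta>1$, and we set $m=\min\{n,\lfloor90\beta K\rfloor\}$.

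> **Preprocessing.** Draw the $E_{i,j}$. Let $r_i$ be $E_{i,1}$ rounded down to the grid
> $$0<\beta^{-T}<\beta^{-T+1}<\dots<\beta^{-1}.$$
> Group the keys into $T+1$ buckets by the value of $r_i$. Build an index on each of the $T$ buckets with $r_i>0$.
>
> **Query.** Fetch the $m$ keys with the smallest $r_i/w_i$, breaking ties arbitrarily. Run only their clocks, and output the average of the values over the first $K$ rings.

### Cost

Each bucket can be read as a list sorted by $r_i/w_i$. For the zero bucket, use direct evaluations in any order. For an indexed bucket, use top-$k$ calls with $k=1,2,4,\dots$ as needed. Either way, the first $s$ entries cost at most $4s$.

Merging $T+1$ sorted lists up to the $m$-th output reads at most $T+m$ entries. So the cost is always at most $4(T+m)=O(T+\Phi)$.

### Accuracy

For every $s\ge0$,

$$\Pr[r_i\le s]\le\beta^{-T}+\beta s. \tag{2}$$

This is trivial if $s\ge\beta^{-1}$. Otherwise $r_i\le s$ implies that $E_{i,1}$ lies below the grid point after $r_i$, which is either $\beta^{-T}$ or $\beta r_i\le\beta s$. Now use $\Pr[E_{i,1}<x]\le x$.

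For the analysis only, put $t=9K/W$ and $B=\{i:r_i/w_i\le t\}$. Summing (2) with $s=tw_i$ gives

$$\mathbb E|B|\le n\beta^{-T}+\beta tW=10\beta K .$$

By Markov's inequality, each of the three events

$$\tau>t,\qquad |B|>90\beta K,\qquad \|Y-\operatorname{Attn}(q)\|_2^2>\varepsilon^2M^2$$

has probability at most $1/9$. So with probability at least $2/3$ none of them occurs.

In that case, every clock $i$ among $I_1,\dots,I_K$ satisfies $r_i/w_i\le E_{i,1}/w_i\le\tau\le t$, and so lies in $B$. Since $|B|\le m$, all of $B$ is fetched. The output is therefore exactly $Y$, which is within $\varepsilon M$ of $\operatorname{Attn}(q)$. This proves Theorem 1. ∎

## 3. The other two upper bounds

**Corollary 2** ([1, Theorems 2 and 5]). *Let $T\ge1$ and $\varepsilon\in(0,1)$.*

(a) *There is a non-adaptive $\varepsilon$-accurate algorithm with at most $T$ indices and cost $O(T\Phi)$.*

(b) *If keys and queries may be lifted to $\mathbb R^{d+1}$, there is an $\varepsilon$-accurate algorithm with one index and cost $\lceil3/\varepsilon^2\rceil$. Moreover, its output is unbiased.*

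*Proof.* (a) Request the first $m$ entries of all $T+1$ lists at once. They contain the keys to be fetched, and cost at most $(T+1)m$.

(b) Take $K=\lceil3/\varepsilon^2\rceil$. Index the vectors $(x_i,-\ln E_{i,1})$ and query with $(q,1)$. The inner products are $\ln(w_i/E_{i,1})$. So one top-$K$ call returns the $\min\{K,n\}$ clocks with the earliest first rings, and determines their weights. These clocks always account for the first $K$ rings. We can therefore output $Y$ itself, and (1) with Markov's inequality gives the accuracy. ∎

## Appendix. Lower bounds

Nothing above depends on this appendix. It reproves the two remaining theorems of [1] and extends the matching lower bound from $T=1$ to every fixed $T$. The ideas of decoy keys and geometrically growing levels come from [1].

**Theorem 3.** *There are absolute constants $\varepsilon_0>0$ and $n_0$ such that, for $n\ge n_0$, the cost $C$ of any $\varepsilon$-accurate algorithm satisfies the following, even for scalar values.*

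(a) *If $\varepsilon\le\varepsilon_0$, then $C=\Omega(\min\{n,\ \log n/\log\log n+\varepsilon^{-2}\})$, for any number of indices.*

(b) *If there are at most $T$ indices and $\varepsilon\le\varepsilon_0/T$, then $C=\Omega_T(\min\{n,\Phi\})$.*

As in [1], take the keys to be the standard basis of $\mathbb R^n$, so that a query can realize any positive weights. In each construction the values are fixed in $\{0,1\}$ and the weights are random. By averaging, we may assume that the algorithm, including its indices, is deterministic and succeeds with probability at least $2/3$ over the weights.

### A.1. The term $\log n/\log\log n$

Let $L$ be the largest even integer with $2(8L)^L\le n$, so $L=\Theta(\log n/\log\log n)$. For $\ell=1,\dots,L$, block $\ell$ has $(8L)^\ell$ keys of weight $(8L)^{-\ell}$ and value $\ell\bmod2$. Leftover keys have weight $1/n$ and value $0$. Call this the base instance.

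Multiply the weights of a uniformly random block $\ell$ by $4L$. This leaves the ranking of all keys unchanged. Block $\ell$ now has weight $4L$ out of at most $5L$, so the attention is within $1/5$ of $\ell\bmod2$.

On the base instance, the algorithm retrieves keys from at most $C$ blocks. If $\ell$ is any other block, the run and its output are unchanged. For $\varepsilon<3/10$, that output is correct for at most one parity of $\ell$. Hence $2/3\le1/2+C/L$, so $C\ge L/6$.

### A.2. Hidden coins and the term $\varepsilon^{-2}$

Put $N=n-1$ and fix $a\ge1$. Key $n$ has value $0$ and weight $aN$. The other keys have value $1$ and total weight $Z$, so $\operatorname{Attn}(q)=Z/(Z+aN)$.

**Lemma 4.** *Let $400\le K\le(100a\varepsilon)^{-2}$. Suppose $K$ fixed disjoint subsets of $[N]$, called cells, are switched on or off by independent fair coins. Switching a cell on raises its weights by fixed amounts totalling $N/K$. All other weights are fixed, and always $Z\le aN$. Let $R$ be the number of on-cells from which a deterministic algorithm retrieves a key. Then the algorithm succeeds with probability at most $0.3+8\,\mathbb E R/K$.*

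*Proof.* Each answer says that the listed keys have the listed weights. For a top-$k$ call, it also says that each unlisted key of the index ranks below the last listed entry. Each such condition involves at most one coin. So, given the transcript, the coins are uniform on a subcube.

Lowering the weights of unretrieved keys changes no answer. Hence each on-cell with no retrieved key is a free coordinate of this subcube. By Chebyshev's inequality, at least $3K/8$ cells are on, except with probability $16/K\le0.04$. By Markov's inequality, $R\le K/8$, except with probability $8\,\mathbb ER/K$. Outside these two exceptions, the subcube has dimension at least $K/4$.

Fix a transcript whose subcube has dimension $f\ge K/4$. The number of on-cells takes any given value with conditional probability at most $2^{-f}\binom f{\lfloor f/2\rfloor}\le f^{-1/2}\le2/\sqrt K$.

The function $Z/(Z+aN)$ has slope at least $1/(4aN)$ on $[0,aN]$. So the output is correct for at most $8a\varepsilon K+1$ values of the number of on-cells. The conditional success probability is thus at most $16a\varepsilon\sqrt K+2/\sqrt K\le0.26$. ∎

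Apply the lemma with $a=2$ and $K=\min\{N,\lfloor(200\varepsilon)^{-2}\rfloor\}$. Use singleton cells, and give every key of $[N]$ weight $1$ before switching. Since $R\le C$, we get $C\ge K/25$. Together with A.1, this proves Theorem 3(a).

### A.3. Proof of Theorem 3(b)

Put

$$a=3T+4,\qquad K=\lfloor(100a\varepsilon)^{-2}\rfloor,\qquad b=\lfloor(N/K)^{1/(T+1)}\rfloor,\qquad \gamma=\frac1{100T}.$$

For small $\varepsilon_0$ we have $K\ge400$. If $b<100T^2$, then $n=O_T(\varepsilon^{-2})$, and part (a) gives $C=\Omega_T(n)$. Otherwise $Kb=\Omega_T(\Phi)$, so it suffices to derive a contradiction from $C\le\gamma Kb/2$.

**The instance.** For each level $\ell=0,\dots,T$, choose $K$ cells of $b^\ell$ keys each, and $Kb^\ell$ further keys called decoys. All these sets are disjoint and placed uniformly at random in $[N]$. They occupy at most $4Kb^T\le N/25$ keys.

Switch each cell on by an independent fair coin. With $y_\ell=N/(Kb^\ell)$, keys in on-cells of level $\ell$ have weight $1+y_\ell$, and decoys of level $\ell$ have weight $1+2y_\ell$. All other keys of $[N]$ have weight $1$. Then $Z\le N+3(T+1)N=aN$.

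**A level that no index serves.** Let index $j$ contain $\alpha_jN$ keys of $[N]$. For each $j$, at most one level has $\alpha_jb^\ell\in(\gamma,\gamma b]$. There are $T+1$ levels, so at some level $\ell$ every index is either *sparse* ($\alpha_jb^\ell\le\gamma$) or *dense* ($\alpha_jb^\ell>\gamma b$).

Fix this level, call the keys in its cells *signals*, and define $R$ using its cells. There are three ways to retrieve a signal.

- *Sparse indices.* In expectation they contain at most $T\gamma K=K/100$ signals in total.

- *Dense indices.* The number of level-$\ell$ decoys in a dense index is hypergeometric, with mean $\mu>\gamma Kb\ge2C$ and variance at most $\mu$. Let $G$ be the event that every dense index contains at least $C$ of these decoys. Chebyshev's inequality gives $\Pr[\text{not }G]\le4T/(\gamma Kb)\le1/100$. Since $R\le K$, failure of $G$ contributes at most $K/100$ to $\mathbb ER$. On $G$, no call to a dense index returns a signal, because these decoys are heavier.

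- *Direct evaluations.* Condition on everything except the positions of the signals outside the sparse indices. On $G$, this fixes the answer to every top-$k$ call with $k\le C$. The remaining signals number at most $N/b$, and are uniformly placed among at least $N-N/100-N/25$ positions. As $C\le N/200$, at least $N/2$ of these positions are always unevaluated. So each evaluation finds a new such signal with conditional probability at most $2/b$. The expected number found is at most $2C/b\le K/100$.

Thus $\mathbb ER\le3K/100$. Apply Lemma 4 conditionally on the placement and on the coins of the other levels, and then average. The success probability is at most $0.3+0.24<2/3$, a contradiction. ∎
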